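# Attaining Uzkov's Directivity Limit with One Feed and Lossless Loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** A line of $N$ closely spaced isotropic radiators approaches directivity $N^2$ when every element is driven separately. Reproducing this excitation with parasitic elements normally requires negative resistances. We show, for every $N\ge2$, that suitable element positions remove this requirement. One feed, one reactive load per element and one lossless link between the two end elements then produce the optimal current exactly. Without the link, the best directivity in the close-spacing limit lies between $N(N+1)/2$ and $N^2-2N+3$. We also prove that the largest cross section of $N$ identical point scatterers on a line has order $N^2$, a law previously inferred from numerical optimization. Corresponding results hold for Hertzian dipoles.

## I. Introduction

*Superdirectivity* allows a small antenna array to radiate a narrow beam. Uzkov showed that the optimal end-fire directivity of $N$ isotropic radiators tends to $N^2$ as their spacing tends to zero [1]; see [2] for a circuit formulation and [3] for a recent treatment by orthogonal polynomials. This result assumes that all $N$ complex currents can be prescribed. A much simpler device is the *parasitic array*, in which one element is fed and the others are terminated in reactances [4]. It is natural to ask whether such an array can reach Uzkov's value.

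For two elements at a finite spacing, a parasitic array can come close to the driven optimum [5]. For more elements, the standard procedure computes the optimal currents and reads off the loads that would sustain them [6]. These loads generally include negative resistances, which [7] identifies as a limitation of superdirective parasitic arrays. Passive designs are therefore usually found by numerical search for small $N$ [8].

The same question arises for passive scatterers. Semmler et al. proved that a reconfigurable intelligent surface (RIS) can have channel gain $N^4$, using a decoupling network that joins all its elements [9]. Nerini, Li and Clerckx showed that a tree of $N-1$ interconnections matches a fully connected network under mutual coupling [10]. For identical scatterers without any circuitry, Schäfer, Eckert and Wellens optimized the positions numerically for $N\le21$. Their best configurations were collinear, and they fitted the cross section by $0.172N^2+1.43N$ times that of one scatterer [11]. To our knowledge, this quadratic law has not been proved.

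We treat the element positions as design variables and obtain the following results.

- We derive the power that a superdirective current carries across each gap of the array, and prove that the gaps can be chosen to make all these powers equal.
- With these positions, *one feed, reactive loads and a single link attain Uzkov's limit*. The same architecture approximates every pattern available to a fully driven array in the close-spacing limit.
- Without the link, the limit is not attained at close spacing, but more than half of it is achievable for isotropic elements.
- We prove the quadratic law for identical scatterers on a line, both for scalar waves and for dipoles.

All elements and circuits are ideal and lossless, and the frequency is fixed.

*Notations:* Vectors and matrices are in boldface, and $\mathbf e_m$ is the $m$-th coordinate vector. The superscripts $T$ and $H$ denote the transpose and the conjugate transpose. For distinct nodes $\mathbf z=(z_1,\dots,z_n)$, the divided difference of $h$ is
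$$[z_1,\dots,z_n]h=\sum_j w_j(\mathbf z)h(z_j),\qquad w_j(\mathbf z)=\prod_{k\ne j}(z_j-z_k)^{-1}.$$
By the Hermite–Genocchi formula [12], it equals an average of $h^{(n-1)}/(n-1)!$ over the convex hull of the nodes, with a probability measure that depends only on the nodes. In all limits below, $N$ is fixed.

## II. The Array Model and Preliminaries

### A. The Array Model

We set the wavenumber to one and place $N\ge2$ elements at $0=z_1<\dots<z_N=\varepsilon$ on a line. A current vector $\mathbf a\in\mathbb C^N$ has array factor and radiated power
$$f(t)=\sum_j a_je^{iz_jt},\qquad \|f\|^2=\int_{-1}^1|f(t)|^2\mu(t)\,dt=\mathbf a^H\mathbf R\mathbf a .$$
Here $t$ is the cosine of the angle from the axis, and $\mu$ is an even probability density with $0<\mu_{\min}\le\mu\le\mu_{\max}$. The matrix $\mathbf R$ is real and positive definite, and
$$|(\mathbf{Ra})_j|=\Big|\int f(t)e^{-iz_jt}\mu(t)\,dt\Big|\le\|f\|.\tag{1}$$

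The impedance matrix is $\mathbf Z=\mathbf R+i\mathbf X$, where $X_{jj}=0$ and $X_{jk}=\chi(|z_j-z_k|)$. We assume
$$\chi(r)=g(r)\,r^{-\nu},\qquad \chi(r)\to0\ \text{ as } r\to\infty,\tag{2}$$
where $\nu\ge1$ is an integer and $g$ is a real entire function with $g(0)\ne0$. The two main cases are the following.

| Element | $\mu(t)$ | $\nu$ | $g(r)$ |
|---|---|---|---|
| Isotropic radiator or scalar point scatterer [2], [9], [11] | $1/2$ | 1 | $\cos r$ |
| Parallel Hertzian dipoles, normal to the axis | $\frac38(1+t^2)$ | 3 | $\frac32(r^2\cos r-r\sin r-\cos r)$ |

A lossless reciprocal network adds $i\mathbf B$ to $\mathbf Z$, with $\mathbf B$ real and symmetric. Self-reactances are included in $\mathbf B$. The array is *parasitic* if $\mathbf B$ is diagonal. The currents solve
$$(\mathbf Z+i\mathbf B)\mathbf a=\mathbf s,\tag{3}$$
and the solution is unique because $\mathbf R$ is positive definite. We consider two modes.

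*Transmission.* Here $\mathbf s$ is a nonzero multiple of some $\mathbf e_m$. The figure of merit is the end-fire gain over one element, $G=|f(1)|^2/\|f\|^2$. For isotropic elements this is the directivity.

*Scattering.* Here $\mathbf s=\mathbf v$, where $v_j=e^{-iz_j}$ describes a plane wave along the axis. The figure of merit is the total cross section $\sigma=\|f\|^2$, in units of that of one resonant element. Multiplying (3) by $\mathbf a^H$ gives $\sigma=\operatorname{Re}f(1)$, so $\sigma\le G$.

### B. Preliminaries: The Fully Driven Limit

Since $f(1)=\mathbf v^H\mathbf a$, the largest gain of a fully driven array is $G_{\rm opt}(\mathbf z)=\mathbf v^H\mathbf R^{-1}\mathbf v$. It is attained at $\mathbf a_{\rm opt}=\mathbf R^{-1}\mathbf v$.

Let $p_0,p_1,\dots$ be the orthonormal polynomials of $\mu$ with positive leading coefficients. Then $p_l$ has the parity of $l$, and $p_l(1)>0$. Define
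$$U_N=\sum_{l<N}p_l(1)^2,\qquad H_N=\sum_{\substack{l<N\\ l\equiv N-1\ (\mathrm{mod}\ 2)}}p_l(1)^2 .$$
For isotropic elements, $p_l(1)^2=2l+1$, so $U_N=N^2$ and $H_N=N(N+1)/2$.

We expand array factors in the Newton basis:
$$f=\sum_{l=0}^{N-1}c_l\phi_l,\qquad \phi_l(t)=[z_1,\dots,z_{l+1}]\,(x\mapsto e^{ixt}).$$
The map $\mathbf c\mapsto\mathbf a$ is a linear bijection. Collecting the coefficient of $e^{iz_jt}$ gives
$$a_j=w_j(\mathbf z)\,Q(z_j),\qquad Q(x)=\sum_{l=0}^{N-1}c_l\prod_{k=l+2}^N(x-z_k).\tag{4}$$

For a polynomial $p(t)=\sum_{l<N}\gamma_l(it)^l/l!$, define $\beta(p)=\operatorname{Im}(\bar\gamma_{N-1}\gamma_{N-2})$. If $p=\sum_{l<N}\alpha_lp_l$, comparing the two highest coefficients shows that
$$\beta(p)=C_N\operatorname{Re}(\bar\alpha_{N-1}\alpha_{N-2}),\qquad C_N>0.\tag{5}$$

**Lemma 1.** *Let $\varepsilon\to0$, with arbitrary relative positions of the elements.*

1. *The norms $\|f\|$ and $\|\mathbf c\|$ are uniformly comparable. If $c_l\to\gamma_l$ for all $l$, then $f\to p$ uniformly on $[-1,1]$.*
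2. *There is a real polynomial $\Theta$, depending on $Q$, such that*
$$\operatorname{Im}(\bar a_ja_k)=w_j(\mathbf z)w_k(\mathbf z)(z_k-z_j)\,\Theta(z_j,z_k).\tag{6}$$
*If $c_l\to\gamma_l$ for all $l$, its coefficients stay bounded and $\Theta(z_j,z_k)\to\beta(p)$.*
3. *The Newton coefficients of $\mathbf a_{\rm opt}$ are continuous in $\mathbf z$, and its array factor tends to $p_*=\sum_{l<N}p_l(1)p_l$. Moreover, $G_{\rm opt}\to U_N$ and $\beta(p_*)>0$.*

*Proof.* The Hermite–Genocchi formula gives $|\phi_l(t)-(it)^l/l!|\le\varepsilon$ on $[-1,1]$. Thus the Gram matrix of the $\phi_l$ tends to an invertible matrix, which proves 1.

For 2, take $\Theta(x,x')=\operatorname{Im}(\overline{Q(x)}Q(x'))/(x'-x)$ for real $x,x'$. By (4), $Q(x)$ tends coefficientwise to $\sum_l\gamma_lx^{N-1-l}$. Hence $\Theta$ also converges coefficientwise, and $\Theta(0,0)=\operatorname{Im}(\overline{Q(0)}Q'(0))\to\beta(p)$.

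For 3, the array factor of $\mathbf a_{\rm opt}$ represents evaluation at $t=1$ on the span of the $\phi_l$. Its coefficients are obtained by inverting their Gram matrix. They are therefore continuous, and the array factor converges to the polynomial representer $p_*$. Finally, $\|p_*\|^2=U_N$, and (5) gives $\beta(p_*)>0$. ∎

The convergence $G_{\rm opt}\to U_N$ is Uzkov's theorem in the form used in [3].

## III. The End-Linked Architecture

We study arrays with the following structure.

*A.1 (Positions):* The gaps between consecutive elements may be unequal.

*A.2 (Loads):* Each element has its own reactive load. In transmission, only element 1 is fed.

*A.3 (Link):* A lossless two-port joins elements $1$ and $N$. Thus the only off-diagonal entries of $\mathbf B$ that may be nonzero are $B_{1N}=B_{N1}$.

Set $\kappa=0$ for transmission and $\kappa=1$ for scattering. To sustain a prescribed current, the circuit must supply to element $j$ the active power
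$$P_j=\operatorname{Re}\big[\bar a_j(\mathbf{Za}-\kappa\mathbf v)_j\big]
=\operatorname{Re}\big[\bar a_j(\mathbf{Ra}-\kappa\mathbf v)_j\big]-\sum_kX_{jk}\operatorname{Im}(\bar a_ja_k).\tag{7}$$
An unfed element with nonzero current can be terminated in a reactance exactly when $P_j=0$. We must therefore solve $P_2=\dots=P_{N-1}=0$, and we have $N-2$ inner positions with which to do so.

### A. Power Flow Across the Gaps

Write $\mathbf z=\varepsilon\mathbf y$, and let $d_J=y_{J+1}-y_J$, so that $\sum_{J<N}d_J=1$. Equations (2), (6) and (7) suggest that the power crossing gap $J$ is, to leading order, proportional to
$$\Phi_J(\mathbf y)=-\sum_{j\le J<k}w_j(\mathbf y)w_k(\mathbf y)(y_k-y_j)^{1-\nu}.$$
This is made precise in (8) below. Although the terms alternate in sign, their sum is positive, and it is large when the gap is small.

**Proposition 1.** *For every $\mathbf y$ and $J$, we have $\Phi_J\ge d_J^{-2}$. There is also a constant $M=M(N,\nu)$ such that $\Phi_J\le M$ whenever $d_J\ge1/(N-1)$.*

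*Proof:* See Appendix A.

**Example 1.** For isotropic elements, $\sum_jw_j=0$ gives $\Phi_J=(\sum_{j\le J}w_j)^2$. With uniform spacing, $\Phi_J$ is proportional to $\binom{N-2}{J-1}^2$. For $N=4$, the powers $P_j$ are then asymptotically in the ratio $1:3:-3:-1$. One inner element must generate power, which explains the negative resistances.

Now take the Chebyshev–Lobatto points $y_j=\sin^2\frac{(j-1)\pi}{2(N-1)}$. Their weights $w_j$ are proportional to $(\frac12,-1,1,\dots,\pm\frac12)$ [13], so all the $\Phi_J$ are equal. To leading order, power enters at one end, passes through the inner elements and leaves at the other end. The link returns it.

### B. Design of the Positions

The next proposition makes this balance exact, for every element satisfying (2).

**Proposition 2.** *Fix $\kappa\in\{0,1\}$. Let the Newton coefficients $\mathbf c(\mathbf z)$ be continuous in $\mathbf z$, and suppose the array factor tends to a polynomial $p$ with $\beta(p)\neq0$ as $\varepsilon\to0$. For every sufficiently small $\varepsilon$, there is an array of length $\varepsilon$ for which $P_2=\dots=P_{N-1}=0$.*

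*Proof.* The case $N=2$ is trivial. Otherwise choose $0<\delta<1/(N-1)$ with $\delta^{-2}>M+2$, and consider the simplex
$$\Delta=\Big\{(d_1,\dots,d_{N-1}):\ d_J\ge\delta,\ \sum_Jd_J=1\Big\}.$$
By (4), $a_j=O(\varepsilon^{1-N})$ uniformly on $\Delta$.

Sum (7) over $j\le J$. The reactance terms with both indices at most $J$ cancel by antisymmetry. Using (1), (2) and (6), we obtain
$$\sum_{j\le J}P_j=O(\varepsilon^{1-N})-\sum_{j\le J<k}w_j(\mathbf z)w_k(\mathbf z)(z_k-z_j)^{1-\nu}g(z_k-z_j)\Theta(z_j,z_k).$$
Since $N+\nu-2\ge1$, it follows that
$$T_J:=\frac{\varepsilon^{2N+\nu-3}}{g(0)\beta(p)}\sum_{j\le J}P_j\longrightarrow\Phi_J\quad\text{uniformly on }\Delta.\tag{8}$$

Take $\varepsilon$ so small that $|T_J-\Phi_J|\le1$ on $\Delta$ for all $J$. Some gap is at least $1/(N-1)$, so Proposition 1 gives $\min_KT_K\le M+1$. On the other hand, $d_J=\delta$ implies $T_J>M+1$. Hence the minimum is never attained at an index $J$ with $d_J=\delta$.

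We use the Knaster–Kuratowski–Mazurkiewicz lemma [14]. It states that closed sets indexed by the vertices of a simplex have a common point, provided that every face is covered by the sets indexed by its vertices. The closed sets $A_J=\{T_J=\min_KT_K\}$ satisfy this hypothesis, because the face with vertex set $S$ is given by $d_J=\delta$ for $J\notin S$.

At a common point, $T_1=\dots=T_{N-1}$. Taking consecutive differences proves the claim. ∎

## IV. Directivity and Cross-Section Analysis

We now state the main result.

**Theorem 1.** *Let $N\ge2$.*

1. *In either mode and for every sufficiently small $\varepsilon$, there is an end-linked array of length $\varepsilon$ whose current is exactly $\mathbf a_{\rm opt}$. Its gain, or its cross section, equals $G_{\rm opt}(\mathbf z)$ and tends to $U_N$. For isotropic elements, the limit is $N^2$.*
2. *Every complex polynomial of degree less than $N$ is a uniform limit on $[-1,1]$ of array factors of transmitting end-linked arrays.*

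*Proof.* For part 1, take $\mathbf a=\mathbf a_{\rm opt}$, which satisfies the hypotheses of Proposition 2 by Lemma 1. For part 2, polynomials with $\beta(p)\ne0$ are dense. For such a polynomial, take $c_l=\gamma_l$ and $\kappa=0$.

Choose the positions by Proposition 2. Since $\beta(p)\ne0$ implies $\gamma_{N-1}\ne0$, equations (4) and (6) show that, for small $\varepsilon$,
$$a_j\ne0\ \text{ for all }j,\qquad \operatorname{Im}(\bar a_1a_N)\ne0 .$$

We construct $\mathbf B$ by examining the entries of $\mathbf r=(\mathbf Z+i\mathbf B)\mathbf a-\kappa\mathbf v$. Set
$$B_{1N}=B_{N1}=-P_N/\operatorname{Im}(\bar a_1a_N).$$
For $1<j<N$, we have $\operatorname{Re}(\bar a_jr_j)=P_j=0$. Also,
$$\operatorname{Re}(\bar a_Nr_N)=P_N+B_{N1}\operatorname{Im}(\bar a_1a_N)=0.$$
These real parts do not depend on the diagonal of $\mathbf B$. Since $a_j\ne0$, we may choose each real $B_{jj}$ so that $\operatorname{Im}(\bar a_jr_j)=0$. Then $r_j=0$ for $j\ge2$, and
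$$\bar a_1r_1=\operatorname{Re}(\mathbf a^H\mathbf r)=\|f\|^2-\kappa\operatorname{Re}f(1).$$

If $\kappa=0$, then $\mathbf r$ is a nonzero multiple of $\mathbf e_1$, so (3) holds with one feed. If $\kappa=1$, then $\|f\|^2=f(1)=G_{\rm opt}$. Hence $\mathbf r=0$, and (3) holds with $\mathbf s=\mathbf v$. The limits follow from Lemma 1. ∎

Next we remove the link. In either mode, take the supremum of the figure of merit over parasitic arrays of length at most $\varepsilon$, and let $D_N$ be its limit as $\varepsilon\to0$.

**Theorem 2.** *In both modes,*
$$H_N\le D_N\le U_N-\min\{p_{N-2}(1)^2,\ p_{N-1}(1)^2\}.$$
*For isotropic elements, this reads*
$$\frac{N(N+1)}2\le D_N\le N^2-2N+3 .$$
*In particular, $D_2=3$ and $D_3=6$ in that case.*

*Proof.* *i) Lower bound.* We use the observation of Harrington and Mautz that a real current can be resonated by diagonal reactive loads [15]. Let
$$p=i^{N-1}\sum_{\substack{l<N\\ l\equiv N-1\ (\mathrm{mod}\ 2)}}p_l(1)p_l .$$
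Its coefficients $\gamma_l$ are real, $\gamma_{N-1}\ne0$, and $|p(1)|^2/\|p\|^2=H_N$.

Fix $\mathbf y$ as in Lemma 2 of Appendix B. Let $\mathbf u$ be the real current (4) with $c_l=\gamma_l$ and $\mathbf z=\varepsilon\mathbf y$. For small $\varepsilon$ its entries are nonzero. Set $B_{jj}=-(\mathbf{Xu})_j/u_j$, so that $(\mathbf X+\mathbf B)\mathbf u=0$.

As $\varepsilon\to0$, we have $\varepsilon^{N-1}\mathbf u\to\gamma_{N-1}\mathbf w(\mathbf y)$. Thus $\varepsilon^\nu(\mathbf X+\mathbf B)$ tends to $g(0)$ times the matrix of Lemma 2, whose kernel is spanned by $\mathbf w(\mathbf y)$. Consequently, the compression of $\mathbf Z+i\mathbf B$ to $\mathbf u^\perp$ has an inverse of norm $O(\varepsilon^\nu)$.

Write the solution of (3), with $\mathbf s=\mathbf e_1$ or $\mathbf s=\mathbf v$, as $\mathbf a=\alpha\mathbf u+\mathbf b$, where $\mathbf b\perp\mathbf u$. By (1), $\mathbf{Ru}=O(1)$. Projecting (3) onto $\mathbf u^\perp$ and onto $\mathbf u$ gives
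$$\|\mathbf b\|=O\big(\varepsilon^\nu(1+|\alpha|)\big),\qquad \alpha\big(\|p\|^2+o(1)\big)=\mathbf u^T\mathbf s+o(1).$$

In transmission, $|\mathbf u^T\mathbf s|=|u_1|\to\infty$. Hence $|\alpha|\to\infty$ and $f/\alpha\to p$, so $G\to H_N$. In scattering, $\mathbf u^T\mathbf s\to\overline{p(1)}$. Hence $f\to\overline{p(1)}\,p/\|p\|^2$, so $\sigma\to H_N$.

*ii) Upper bound.* Consider any sequence of parasitic arrays with $\varepsilon\to0$. In scattering we may assume $\sigma\ge1$, since the claimed bound is at least one. Divide $\mathbf a$ and $\mathbf s$ by $\|f\|$. By Lemma 1, we may pass to a subsequence along which $f\to p=\sum_{l<N}\alpha_lp_l$, with $\sum|\alpha_l|^2=1$.

At least one end element $j\in\{1,N\}$ is unfed, so $|s_j|\le1$ in either mode. Multiply row $j$ of (3) by $\bar a_j$ and take real parts. By (1) and (4),
$$\Big|\sum_kX_{jk}\operatorname{Im}(\bar a_ja_k)\Big|\le2|a_j|=O(|w_j(\mathbf z)|).\tag{9}$$
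If $\beta(p)\ne0$, Lemma 3 of Appendix C bounds the left side below by a positive multiple of $w_j(\mathbf z)^2$. This contradicts (9), because $|w_j(\mathbf z)|\ge\varepsilon^{1-N}\to\infty$.

Thus $\beta(p)=0$, and (5) gives $\operatorname{Re}(\bar\alpha_{N-1}\alpha_{N-2})=0$. Therefore
$$|\alpha_{N-1}p_{N-1}(1)+\alpha_{N-2}p_{N-2}(1)|^2\le\max\{p_{N-1}(1)^2,p_{N-2}(1)^2\}\big(|\alpha_{N-1}|^2+|\alpha_{N-2}|^2\big).$$
Apply the Cauchy–Schwarz inequality to $p(1)=\sum_l\alpha_lp_l(1)$, treating these two terms as one. This gives the stated bound on $\lim G=|p(1)|^2$. Since $\sigma\le G$, it applies to both modes. ∎

The upper-bound argument uses only one row of (3). An end element with a plain reactive load thus prevents the limit $U_N$, however the other elements are driven.

For a RIS between a source and a receiver on opposite ends of its axis, with no direct path, the normalized channel gain is $|\mathbf v^H\mathbf a|^2=|f(1)|^2=G\sigma$ [9]. It lies between $\sigma^2$ and $G^2$, so no lossless network can make it exceed $G_{\rm opt}^2$. Theorems 1 and 2 give the following.

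**Corollary 1.** *For this channel and isotropic elements, a suitably spaced RIS with one interconnection attains the fully connected optimum, which tends to $N^4$. A RIS with no interconnection can achieve any gain below $N^2(N+1)^2/4$.*

Unlike the tree network of [10], this design is tailored to one channel.

### A. Identical Scatterers

We now allow no tuning at all: $\mathbf B=x_0\mathbf I$ for a fixed real $x_0$. With isotropic elements and $x_0=0$, this is the model of [11]. With dipoles, it describes weakly driven two-level atoms with a common orientation. Let $\sigma_N$ be the supremum of $\sigma$ over all positions on the axis, with no restriction on the length.

**Theorem 3.** *Let $N\ge8$ and $n=\lfloor N/4\rfloor$. For every $x_0$,*
$$\frac{n(n+1)}{4\mu_{\max}}\le\sigma_N\le\frac{\pi^2N^2}{8\mu_{\min}} .$$
*Hence $\sigma_N=\Theta(N^2)$. For scalar point scatterers, $n(n+1)/2\le\sigma_N\le\pi^2N^2/4$.*

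*Proof.* *i) Lower bound.* By Theorem 2, there are parasitic arrays of $n$ elements with $\sigma$ arbitrarily close to $H_n$. By Lemma 4 of Appendix D, the cross section of each such array is a limit of cross sections of $4n$ identical scatterers.

Send the remaining $N-4n$ scatterers to infinity, away from each other. Their mutual impedances with all other elements tend to zero, by (2) and the Riemann–Lebesgue lemma. In the limit they add a nonnegative amount to $\sigma$. Thus $\sigma_N\ge H_n$.

Finally, $H_n$ is the maximum of $|p(1)|^2/\|p\|^2$ over polynomials of degree less than $n$ with the parity of $n-1$. Comparison with the constant density $1/2$ gives $H_n\ge n(n+1)/(4\mu_{\max})$.

*ii) Upper bound.* Every sum $h$ of $N$ exponentials $e^{i\lambda t}$ with real frequencies satisfies
$$\max_{[0,1]}|h|\le\frac{\pi N}2\,\|h\|_{L^2[0,1]}$$
by [16, Theorem 2.3], where the constant is credited to Denisov. Rescaling to $[-1,1]$ gives
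$$|f(1)|^2\le\frac{\pi^2N^2}8\int_{-1}^1|f|^2\,dt\le\frac{\pi^2N^2}{8\mu_{\min}}\|f\|^2 .$$
Since $\sigma\le G$, the bound follows. ∎

## V. Conclusion

The optimal current of a closely spaced array carries a large active power along the array. Suitable positions make this power the same across every gap, so the inner elements need only reactive loads and one link closes the loop. This attains Uzkov's limit with one feed for every $N\ge2$. Arrays without the link fall short of that limit but keep its quadratic growth, as do identical scatterers.

Several questions remain open. Theorem 2 does not determine $D_N$ for $N\ge4$, and its upper bound concerns only the limit of vanishing length. Theorem 3 gives the order of growth on a line, but not the constant fitted in [11] or the optimality of collinear configurations. As in Uzkov's design, the currents grow without bound as the spacing shrinks, so ohmic loss and tolerances would limit the usable $N$.

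## Appendix A: Proof of Proposition 1

For $0\le x\le y_J$ and $y_{J+1}\le x'\le1$, define
$$K(x,x')=(x'-x)^{1-\nu}\prod_{k>J}(y_k-x)^{-1}\prod_{j\le J}(x'-y_j)^{-1}.$$
Split each weight in $\Phi_J$ into the factors coming from the two sides of gap $J$. This gives
$$\Phi_J=(-1)^{N-J-1}\,[y_1,\dots,y_J]_x\,[y_{J+1},\dots,y_N]_{x'}\,K .\tag{10}$$
By the Hermite–Genocchi formula, (10) is an average of
$$\frac{\partial_x^{J-1}(-\partial_{x'})^{N-J-1}K}{(J-1)!\,(N-J-1)!}.\tag{11}$$

Every factor of $K$ is at least one, and all its derivatives $\partial_x^a(-\partial_{x'})^b$ are nonnegative. By the Leibniz rule, (11) is at least the same expression for
$$K_0=(y_{J+1}-x)^{-1}(x'-y_J)^{-1}.$$
Evaluating (10) for $K_0$, we obtain
$$\Phi_J\ge\prod_{j\le J}(y_{J+1}-y_j)^{-1}\prod_{k>J}(y_k-y_J)^{-1}\ge d_J^{-2}.$$

All differences that occur in $K$ lie in $[d_J,1]$. If $d_J\ge1/(N-1)$, then (11) is bounded by a constant depending only on $N$ and $\nu$. ∎

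## Appendix B: A Nondegenerate Resonance

**Lemma 2.** *There are nodes $0=y_1<\dots<y_N=1$ with the following property. Let $\mathbf A$ have off-diagonal entries $|y_j-y_k|^{-\nu}$, with its diagonal chosen so that $\mathbf A\mathbf w(\mathbf y)=0$. Then $\ker\mathbf A$ is one-dimensional.*

*Proof.* On the vector with entries $w_jq_j$, where the $q_j$ are real, the quadratic form of $\mathbf A$ equals
$$\mathcal L(\mathbf q)=\sum_{j<k}\omega_{jk}(q_j-q_k)^2,\qquad \omega_{jk}=-w_jw_k|y_j-y_k|^{-\nu}.$$
We find, by induction, nodes for which $\mathcal L$ is positive definite on $\{q_1=0\}$. This property is invariant under scaling of the nodes, and it holds for $N=2$.

For $N\ge3$, fix suitable $y_1,\dots,y_{N-1}$, with weights $w'_j$, and let $y_N=T\to\infty$. Then $w_j=w'_j/(y_j-T)$ for $j<N$, and $w_N\sim T^{1-N}$. Hence $\omega_{jN}=O(T^{-N-\nu})$, while
$$\sum_{j<N}\omega_{jN}=w_N\,[y_1,\dots,y_{N-1}](T-x)^{-\nu-1}\ge cT^{2-2N-\nu}$$
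for some $c>0$ and all large $T$.

Put $\mathbf q'=(q_2,\dots,q_{N-1})$. The induction hypothesis gives constants $c,C>0$ such that
$$\mathcal L(\mathbf q)\ge cT^{-2}\|\mathbf q'\|^2-CT^{-N-\nu}\big(\|\mathbf q'\|^2+\|\mathbf q'\||q_N|\big)+cT^{2-2N-\nu}q_N^2 .$$
The right side is positive definite for large $T$, because $T^{-N-\nu}=o(T^{-2})$ and $T^{-2N-2\nu}=o(T^{-2}\cdot T^{2-2N-\nu})$. ∎

## Appendix C: Power at an End Element

**Lemma 3.** *Suppose that $\varepsilon\to0$ and $f\to p$, with $\beta(p)\ne0$. There is $c>0$ such that, for $j\in\{1,N\}$ and small $\varepsilon$,*
$$\Big|\sum_kX_{jk}\operatorname{Im}(\bar a_ja_k)\Big|\ge c\,w_j(\mathbf z)^2 .$$
*No assumption on the relative positions is needed.*

*Proof.* All other elements lie on one side of element $j$. Write $z_k=z_j+\tau r_k$ for $k\neq j$, with a fixed $\tau\in\{1,-1\}$ and $0<r_k\le\varepsilon$. Let $[\mathbf r]$ denote the divided difference at these $N-1$ numbers, and put $h(r)=g(r)\Theta(z_j,z_j+\tau r)$. By (2) and (6),
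$$\Big|\sum_kX_{jk}\operatorname{Im}(\bar a_ja_k)\Big|=|w_j|\,\Big|[\mathbf r]\big(h(r)r^{-\nu}\big)\Big| .$$

Expand
$$h(r)r^{-\nu}=\sum_{m=1}^\nu h_{\nu-m}r^{-m}+\tilde h(r),$$
with $\tilde h$ entire. By Lemma 1, the coefficients $h_l$ and the number $[\mathbf r]\tilde h$ stay bounded, and $h_0\to g(0)\beta(p)\neq0$.

Expanding the identity $[\mathbf r](r-s)^{-1}=(-1)^{N-2}\prod_{k\ne j}(r_k-s)^{-1}$ in powers of $s$ gives
$$[\mathbf r]\,r^{-m}=(-1)^{N-2}|w_j|\,S_{m-1}.$$
Here $S_l$ is the sum of all monomials of degree $l$ in the numbers $1/r_k$. In particular, $S_0=1$ and $S_l\ge S_{l-1}/\varepsilon$.

The quantity to be bounded is therefore at least
$$w_j^2\,S_{\nu-1}\big(|h_0|-O(\varepsilon)\big)-O(|w_j|).$$
Since $S_{\nu-1}\ge1$ and $|w_j|\to\infty$, the claim follows. ∎

## Appendix D: Four Identical Scatterers as One Tunable Element

**Lemma 4.** *Fix $x_0$ and a parasitic array of $n$ elements, with positions $z_j$ and loads $b_j$. Its cross section is a limit of cross sections of $4n$ collinear elements that all have load $x_0$.*

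*Proof.* For $0<s<1$, let $\mathbf C(s)$ be the $4\times4$ matrix with zero diagonal and off-diagonal entries $|\xi_a-\xi_b|^{-\nu}$, where $\boldsymbol\xi=(-1,-s,s,1)$. Put $m_\pm=(1-s)^{-\nu}\pm(1+s)^{-\nu}$. On even and odd vectors, respectively, $\mathbf C(s)$ acts as
$$\begin{pmatrix}2^{-\nu}&m_+\\ m_+&(2s)^{-\nu}\end{pmatrix},\qquad\begin{pmatrix}-2^{-\nu}&m_-\\ m_-&-(2s)^{-\nu}\end{pmatrix}.$$

The first determinant, $(4s)^{-\nu}-m_+^2$, decreases strictly from $+\infty$ to $-\infty$. At its zero $s_*$, the second determinant equals $m_+^2-m_-^2>0$. Thus a simple eigenvalue of $\mathbf C(s)$ changes sign at $s_*$.

The kernel of $\mathbf C(s_*)$ is spanned by $(-2^\nu m_+,1,1,-2^\nu m_+)$. These entries have a nonzero sum because $m_+>1$. Let $\mathbf q$ be the multiple whose entries sum to one.

Replace element $j$ by four elements at $z_j+\eta\boldsymbol\xi$, with parameter $s=s_j$. Let $\mathbf X_j$ be their reactance matrix, including the diagonal $x_0$. As $\eta\to0$, we have $\eta^\nu\mathbf X_j\to g(0)\mathbf C(s)$, uniformly for $s$ near $s_*$.

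By the intermediate value theorem, we can choose $s_j(\eta)\to s_*$ so that $b_j/\|\mathbf q\|^2$ is an eigenvalue of $\mathbf X_j$. A corresponding real eigenvector satisfies $\mathbf q_j\to\mathbf q$. The other three eigenvalues tend to infinity in absolute value.

Express (3) by real congruence in the basis formed by the $n$ vectors $\mathbf q_j$ and the remaining $3n$ orthonormal eigenvectors. All matrix entries stay bounded, except for the $3n$ diverging diagonal entries.

Since the entries of $\mathbf q$ sum to one and $\mathbf q_j^T\mathbf X_j\mathbf q_j\to b_j$, the block belonging to the $\mathbf q_j$ tends to the original matrix $\mathbf Z+i\,\mathrm{diag}(b_j)$, which is invertible. The corresponding right side tends to the original $\mathbf v$.

By the Schur complement formula, the $n$ coefficients of the $\mathbf q_j$ tend to the original currents, and the other $3n$ coefficients tend to zero. The array factors therefore converge uniformly, and so do the cross sections. ∎
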